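# Curved superspace with more than half of the supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximally supersymmetric backgrounds of off-shell $\mathcal N=1$ and $\mathcal N=2$ supergravity in four dimensions are known. Here we determine, locally and in Lorentzian signature, the backgrounds with more than $2\mathcal N$ supercharges. For $\mathcal N=1$, three supercharges imply four in every formulation with a scalar compensator. For $\mathcal N=2$, the analogous statement has exactly one exception. It is a Schrödinger spacetime with a null $R$-symmetry field strength, and it has exactly six supercharges. We prove this for conformal supergravity and for conformal supergravity coupled to a vector compensator. In neither theory is there a local background with exactly five or seven supercharges. No field equations, symmetries or ansatz are assumed.

## 1 Introduction

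The rigid supersymmetries of a curved spacetime are the odd isometries of an off-shell supergravity background [1, 2]. Kuzenko [3] described these isometries uniformly for the known $\mathcal N=1$ formulations, as the superconformal symmetries which preserve a compensator. For old minimal supergravity he derived the conditions for four supercharges, and he proposed to apply the same approach to extended supergravity.

The two ends of the problem are now well understood. For $\mathcal N=1$, minimal supersymmetry was analysed in [4, 5] and maximal supersymmetry in [2, 6, 7]. For $\mathcal N=2$, backgrounds with one supercharge were described in [8, 9]. Those with eight were studied in [10] and classified by Butter, Inverso and Lodato [11], which is the work closest to ours. The maximal case is tractable because the supersymmetry parameter is arbitrary at a point, so that its coefficient in each fermionic variation must vanish. This argument fails as soon as one supercharge is missing.

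Intermediate fractions have been studied in on-shell theories. Three quarters of the supersymmetry imply all of it, locally, in matter-coupled $\mathcal N=1$ supergravity [12] and in minimal gauged $\mathcal N=2$ supergravity [13]. The word "locally" cannot be dropped, because of discrete quotients [14]. Schrödinger solutions with six supercharges exist in ten and eleven dimensions [15]. Whether four-dimensional gauged supergravity has genuine 3/4 BPS backgrounds, or Schrödinger backgrounds with enhanced supersymmetry, was asked in [16] and [17] respectively.

In this paper we solve the off-shell problem. Backgrounds are smooth, connected, Lorentzian and bosonic, and supercharges are counted over $\mathbb R$.

**Theorem 1.** *Consider $\mathcal N=1$ conformal supergravity with a nowhere vanishing scalar compensator of non-zero Weyl weight. This includes the old minimal, new minimal and non-minimal formulations. A background with three supercharges has four in a neighbourhood of every point.*

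The bosonic fields of $\mathcal N=2$ conformal supergravity are a metric, a $\mathrm U(2)$ connection $\mathcal A$, a real scalar $D$, and the lowest component $W_{\alpha\beta}$ of the super-Weyl tensor. Let $\mathfrak S$ be the background
$$
ds^2=2\,du\,dv+\frac{8\,du^2}{y^2}-2\,dx^2-2\,dy^2,\qquad
\mathcal A=\frac{du}{y^2}\,J,\qquad W_{\alpha\beta}=\frac{o_\alpha o_\beta}{y^2},\qquad D=0. \tag{1.1}
$$
Here $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and $o_\alpha$ is the parallel spinor of the frame (4.11) below.

**Theorem 2.** *Let a background of $\mathcal N=2$ conformal supergravity have more than four supercharges. Let $p$ be a point at which $W\neq0$, or near which $W$ vanishes identically; such points form a dense open set. Then a neighbourhood of $p$ is of one of three types:*

- *(a) it is superconformally flat and has sixteen supercharges;*
- *(b) it has $W\ne0$, a flat $\mathrm{SU}(2)$ connection and exactly eight supercharges, whose parameters are arbitrary at a point;*
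- *(c) it is equivalent, by a diffeomorphism and by Lorentz, Weyl and $\mathrm U(2)$ transformations, to an open part of $\mathfrak S$, and has exactly six supercharges.*

**Theorem 3.** *Let a background of $\mathcal N=2$ conformal supergravity with a vector compensator have more than four supercharges. Then either it has eight near every point, or it is everywhere locally $\mathfrak S$ with the compensator (5.5). In the second case it has exactly six supercharges, and its Weyl-invariant metric is the Schrödinger metric with dynamical exponent two. The radius is the only parameter.*

The first alternative in Theorem 3 is the case classified in [11]. The threshold $2\mathcal N$ is optimal: a pp-wave with arbitrary profile, constant compensator and no other fields has $2\mathcal N$ supercharges.

Section 2 sets out the $\mathcal N=2$ Killing spinor equations, and section 3 collects their general properties. Theorem 2 is proved in section 4, and Theorems 1 and 3 in section 5. Section 6 discusses the scope of the results.

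## 2 The geometry of $\mathcal N=2$ conformal supergravity

We use signature $(+,-,-,-)$ and commuting two-component spinors, with
$$\xi^\alpha=\varepsilon^{\alpha\beta}\xi_\beta,\qquad \xi_\beta=\xi^\alpha\varepsilon_{\alpha\beta},\qquad \varepsilon^{01}=\varepsilon_{01}=1.$$
The $Q$- and $S$-supersymmetry parameters $\xi_\alpha$ and $\eta_\alpha$ take values in the isospin space $\mathbb C^2$, with standard basis $e_1,e_2$. On this space we define $j\psi=J\bar\psi$, so that $j^2=-1$. We write $\tilde\xi_{\dot\alpha}=j\xi_\alpha$ and $\tilde\eta_{\dot\alpha}=j\eta_\alpha$.

The matrices commuting with $j$ form the quaternions $\mathbb H=\mathbb R\oplus\mathfrak{su}(2)$. A real-linear map is called $\mathbb H$-linear if it commutes with them. The $\mathbb H$-linear maps of $\mathbb C^2$ are $\psi\mapsto a\psi+b\,j\psi$, with $a,b\in\mathbb C$.

The derivative $\nabla$ contains the Levi-Civita and $\mathrm U(2)$ connections. On a Lorentz scalar with the charges of $\xi$ we have
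$$
\nabla_{(\alpha}{}^{\dot\alpha}\nabla_{\beta)\dot\alpha}\psi=(R_{\alpha\beta}+F_{\alpha\beta})\psi .
$$
Here the traceless matrices $R_{\alpha\beta}$ describe the $\mathrm{SU}(2)$ curvature, and $F_{\alpha\beta}$ the $\mathrm U(1)$ curvature. In Lorentzian signature these spinors determine the full curvatures.

The vanishing of the gravitino and dilatino variations [9, eq. (2.2)] reads, after constant rescalings of $W$, $\eta$ and $D$,
$$
\nabla_{\alpha\dot\alpha}\xi_\beta=W_{\alpha\beta}\tilde\xi_{\dot\alpha}+\varepsilon_{\alpha\beta}\tilde\eta_{\dot\alpha}, \tag{2.1}
$$
$$
W_{\alpha\beta}\eta^\beta-(\nabla^{\beta\dot\beta}W_{\alpha\beta})\tilde\xi_{\dot\beta}+(R_{\alpha\beta}-2F_{\alpha\beta})\xi^\beta=D\xi_\alpha . \tag{2.2}
$$
A supercharge is a solution of these equations. Every solution obeys
$$
(\nabla_\alpha{}^{\dot\alpha}W_{\beta\gamma})\tilde\xi_{\dot\alpha}+2W_{\alpha(\beta}\eta_{\gamma)}=R_{\beta\gamma}\xi_\alpha+Z_{\beta\gamma,\alpha\delta}\xi^\delta , \tag{2.3}
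$$
where
$$
Z_{\beta\gamma,\alpha\delta}\xi^\delta:=C_{\alpha\beta\gamma\delta}\xi^\delta+2F_{\alpha(\beta}\xi_{\gamma)}-F_{\beta\gamma}\xi_\alpha+\tfrac23D\,\varepsilon_{\alpha(\beta}\xi_{\gamma)}
$$
and $C$ is the Weyl spinor, up to a conventional sign.

To see this, apply $j$ to (2.1), which gives $\nabla_\alpha{}^{\dot\alpha}\tilde\xi_{\dot\alpha}=2\eta_\alpha$. Acting on (2.1) with $\nabla_\gamma{}^{\dot\alpha}$ and symmetrizing then yields the totally symmetric part of (2.3). The remaining part is the contraction with $\varepsilon^{\alpha\beta}$, which is (2.2). In superspace language, (2.3) is the invariance of the first spinor derivative of the super-Weyl tensor.

We need only two properties of $Z$. It is symmetric in each pair of indices, since the displayed map $\xi\mapsto Z\xi$ is traceless for fixed $\beta,\gamma$. Its irreducible parts are $C$, $F$ and $D$.

## 3 (Conformal) Killing spinors

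Let $\mathcal V$ be the real vector space of solutions and $k=\dim\mathcal V$. Let $V_p$ be the space of their values $\xi(p)$, inside the eight-dimensional spinor space. We assume $k>4$. We shrink the domain whenever convenient, and $\mathcal V$ always denotes all solutions on the current domain.

**Evaluation.** As for the ordinary twistor equation, differentiating (2.1) expresses $\nabla\eta$ through $\xi$ and $\eta$. A solution is therefore determined by $\xi(p)$ and $\eta(p)$. Where $W\ne0$, eq. (2.3) determines $\eta$ from $\xi$, so that $\dim V_p=k$.

**Homogeneity.** The supersymmetry algebra closes off shell. Hence the bilinear $K_{\alpha\dot\alpha}=\xi_\alpha\cdot\bar\xi_{\dot\alpha}$ of a solution is a conformal Killing vector which preserves the background up to gauge transformations.

If $\dim V_p>4$, these vectors span the tangent space, by the argument of [18]. Indeed, a non-zero vector orthogonal to all of them defines a real quadratic form on spinors which vanishes on $V_p$. This form is definite, of signature $(4,4)$, or semi-definite of rank four. In no case can it vanish on a five-dimensional subspace. Thus all points of a connected open set on which $\dim V_p>4$ have equivalent neighbourhoods.

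**Rank.** A real-linear map $\psi\mapsto A\psi+B\bar\psi$ of $\mathbb C^2$ with real rank one has the form $\psi\mapsto\psi_0\,\mathrm{Re}\,\lambda(\psi)$, with $\lambda$ complex-linear. Both $A$ and $B$ then have complex rank one. In particular,
$$
\text{if } A\neq0,\ \text{ the map } \psi\mapsto A\psi+b\,j\psi \ \text{ has real rank at least two.} \tag{3.1}
$$

We shall also use the following elementary fact. If a section of a subbundle vanishes at $p$, its derivatives at $p$ lie in that subbundle.

## 4 Supersymmetric backgrounds

### 4.1 Algebraic conditions

Suppose that $\dim V_p>4$ and $R\neq0$ at $p$. Choose non-zero spinors $\mu,\nu$ with $W_{\alpha\beta}\mu^\alpha\nu^\beta=0$, and put $\xi_\mu=\mu^\alpha\xi_\alpha$. Contracting (2.3) with $\mu^\alpha\nu^\beta\nu^\gamma$ removes $\eta$. It shows that, on $V_p$, the quantity $R(\nu,\nu)\xi_\mu$ equals an $\mathbb H$-linear function of $\xi$.

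The quaternionic line $\{\xi_\mu=0\}$ has real dimension four, so it meets $V_p$ non-trivially. The function vanishes on this intersection, and hence on the whole line. It therefore depends on $\xi_\mu$ only:
$$
R(\nu,\nu)\,\xi_\mu=a\,\xi_\mu+b\,j\xi_\mu\qquad\text{on }V_p. \tag{4.1}
$$
If $R(\nu,\nu)\neq0$, then (3.1) confines $\xi_\mu$ to a space of real dimension at most two. This cannot happen for two independent spinors $\mu$, since $\dim V_p>4$.

If $W$ is zero or non-degenerate, a generic $\nu$ has $R(\nu,\nu)\ne0$ and two independent choices of $\mu$ are available. So $W$ has rank one, $W_{\alpha\beta}=o_\alpha o_\beta$. For $\nu=o$ every $\mu$ is allowed, and for $\mu=o$ every $\nu$ is allowed. We conclude that
$$
W_{\alpha\beta}=o_\alpha o_\beta\neq0,\qquad R(o,o)=0,\qquad \dim I\le2,\quad\text{where } I:=\{o^\alpha\xi_\alpha:\xi\in V_p\}. \tag{4.2}
$$

### 4.2 Sixteen and eight supercharges

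Let $W$ vanish on an open set, so that the equations are complex-linear. We claim that $R=Z=0$. By continuity it suffices to work where $\dim V_p$ is constant.

If $\dim V_p>4$, then $R=0$ by (4.2). Eq. (2.3) gives $Z=0$, because $V_p$ spans the spinor space over $\mathbb H$.

If $\dim V_p\le4$, some solution has $\xi(p)=0$ and $\eta(p)\neq0$. Its derivatives $\varepsilon_{\alpha\beta}\tilde\eta_{\dot\alpha}$ lie in $V_p$. Hence $V_p$ consists of all $\chi_\alpha\psi$, with $\chi$ arbitrary and $\psi\in\mathbb C^2$ fixed. The symmetric part of (2.1) shows that the line $\mathbb C\psi$ is parallel. Since $Z$ is traceless, (2.3) gives $R_{\beta\gamma}\psi=0$ and $Z=0$ separately. The traceless matrices $R_{\beta\gamma}$ also preserve $\psi^\perp$, so they vanish.

Thus $C=F=R=D=0$, which is case (a) of Theorem 2.

Now let $W\neq0$. By homogeneity, $R$ vanishes either identically or nowhere. In the first case we gauge away the $\mathrm{SU}(2)$ connection. The equations become $\mathbb H$-linear, so $k$ is a multiple of four, as in ungauged supergravity [19]. Since $4<k\le8$, this is case (b).

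For the rest of this section $W\ne0$ and $R\ne0$. By homogeneity, it is enough to identify one open subset with a part of $\mathfrak S$.

### 4.3 Differential conditions

We may assume that $I$ has constant rank. Complete $o$ to a dyad with $o_\alpha\iota^\alpha=1$, and give $o$ and $\iota$ the $\mathrm U(1)$ charges required by $W=oo$. Then $\xi_0=o^\alpha\xi_\alpha$ and $\xi_1=\iota^\alpha\xi_\alpha$. Let $(n,m,\bar m,\ell)$ be the coframe dual to $(\nabla_{0\dot0},\nabla_{0\dot1},\nabla_{1\dot0},\nabla_{1\dot1})$, and write
$$
\nabla o=\omega\,o+\tau\iota,\qquad \nabla\iota=\omega' o-\omega\,\iota .
$$
The components $00$, $01$, $11$ of $\nabla W$ are $0$, $-\tau$, $2\omega$. Put $B_{\beta\gamma}=Z_{\beta\gamma,01}$.

By (4.1), the components of (2.3) with $\alpha=0$ do not contain $\xi_1$. Therefore
$$
\nabla_{0\dot0}W_{\beta\gamma}=0,\qquad Z_{\beta\gamma,00}=0,\qquad (R_{\beta\gamma}-B_{\beta\gamma})\xi_0=(\nabla_{0\dot1}W_{\beta\gamma})\,j\xi_0 . \tag{4.3}
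$$
In particular $\tau=\sigma m+\rho\bar m+\tau_{1\dot1}\ell$, and
$$
d\ell=(\rho-\bar\rho)\,m\wedge\bar m\mod\ell . \tag{4.4}
$$

The component $\alpha=1$, $\beta=\gamma=0$ of (2.3) is $Z_{00,1\delta}\xi^\delta=0$, so $Z_{00,1\delta}=0$. The other two components determine $\eta$:
$$
\begin{aligned}
\eta_0&=P_0\xi_1-\rho\,j\xi_1-Z_{01,11}\xi_0+(\cdots)\,j\xi_0, & P_0&:=R_{01}+B_{01},\\
\eta_1&=P_1\xi_1+\omega_{1\dot0}\,j\xi_1-\tfrac12Z_{11,11}\xi_0+(\cdots)\,j\xi_0, & P_1&:=\tfrac12(R_{11}+B_{11}).
\end{aligned} \tag{4.5}
$$
Here and below, dots stand for isoscalar coefficients whose values are not needed. Eq. (2.1) becomes
$$
\nabla\xi_0=\theta\,\xi_1-\bar m\,jP_0\xi_1-\ell\,jP_1\xi_1+\Xi\,j\xi_0+(\cdots)\,\xi_0, \tag{4.6}
$$
$$
\nabla\xi_1=\ell\,j\xi_1+\bar m\,j\xi_0+n\,j\eta_0+m\,j\eta_1-\omega\,\xi_1+\omega'\xi_0, \tag{4.7}
$$
where
$$
\theta=\sigma m+(\rho-\bar\rho)\bar m+t\ell,\qquad t=\tau_{1\dot1}+\overline{\omega_{1\dot0}},\qquad \Xi=\overline{Z_{01,11}}\,\bar m+\tfrac12\overline{Z_{11,11}}\,\ell .
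$$

Let $U\subset\mathbb C^2$ be the space of values $\xi_1(p)$ of solutions with $\xi_0(p)=0$. Then $k=\dim I+\dim U$, so $\dim U\ge3$. Since $\xi_0$ is a section of $I$, we have, on every real tangent vector,
$$
\theta\,\psi-j\big((mP_0+\ell P_1)\psi\big)\in I\qquad\text{for all }\psi\in U. \tag{4.8}
$$
As $R\ne0$, the matrix $mP_0+\ell P_1$ is non-zero on some real vector. By (3.1), the map in (4.8) then has rank at least two on $\mathbb C^2$. If $\dim I=1$, then $U=\mathbb C^2$ and (4.8) is violated. Thus $\dim I=2$.

The next statement is an application of Lie's classical bound for algebras of vector fields on a line.

**Lemma.** *If $\rho$ is real, there is no solution for which $\xi_0$ has a zero of order exactly two.*

*Proof.* By (4.4), $\ell=w\,du$ locally. The direction of $\ell$ is fixed by $W$. The bosonic symmetries therefore project to a finite-dimensional Lie algebra of vector fields on the $u$-line. The bilinear of a solution projects to $w^{-1}|\xi_0|^2\partial_u$, and some such field is non-zero at any given point.

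A zero of $\xi_0$ of order two would give a field vanishing to order four. Its bracket with a non-vanishing field has order three. The bracket of fields of distinct orders $r,s$ has order $r+s-1$. The algebra would thus contain fields of orders $6,8,10,\dots$, which is impossible. $\square$

### 4.4 The plane $I$ is not a complex line

Suppose that $I=\mathbb Ce_1$ on an open set. Write $\xi_0=c\,e_1$ and $\xi_1=a\,e_1+b\,e_2$. Separating the terms in $c$ and $\bar c$ in (4.3) gives $R_{\beta\gamma}e_1=B_{\beta\gamma}e_1$. Since $R$ is traceless,
$$P_r\xi_1=(M_ra+N_rb)\,e_1,\qquad r=0,1,$$
for some functions $M_r,N_r$. Condition (4.8) becomes
$$
\theta\,b=\bar m\,\overline{(M_0a+N_0b)}+\ell\,\overline{(M_1a+N_1b)}\qquad\text{on }U.
$$
These equations have real rank at most one, so $M_r=0$. Some $N_r$ is non-zero, and it restricts $b$ to a real line. A diagonal $\mathrm{SU}(2)$ transformation makes this line $\mathbb R$. Then $\theta=\bar N_0\bar m+\bar N_1\ell$, we have $k=5$, and all solutions obey
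$$
\mathrm{Im}(b-\kappa c)=0 \tag{4.9}
$$
for some function $\kappa$.

Let $\Gamma$ be the $e_2$-component of $\nabla e_1$. The $e_1$-component of $\nabla e_2$ is then $-\bar\Gamma$. The two components of (4.6) are
$$
dc=\theta a+(\cdots)\,c,\qquad \Gamma c=\theta\,(b-\bar b)+\Xi\,\bar c .
$$
By (4.9), the terms linear in $c$ in the second equation give $\Gamma=\kappa\theta$.

Take a solution with $b=c=0$ at $p$ and $a$ arbitrary. At $p$ the isospinors $j\eta_r$ are proportional to $e_1$, so (4.7) gives $db=\ell\bar a-\Gamma a$. Differentiating (4.9), we obtain $\mathrm{Im}\big((\ell+2\Gamma)a\big)=0$ for all $a$. Hence
$$
\Gamma=\kappa\theta=-\tfrac12\ell .
$$
It follows that $\theta=t\ell$ with $t\ne0$, and that $\rho$ is real.

Now take the solution with $a=c=0$ and $b=1$ at $p$. This time $j\eta_r$ is proportional to $e_2$ at $p$, and (4.7) gives $da=\bar\Gamma-\ell=-\tfrac32\ell$. Thus $c$ and $dc$ vanish at $p$, while the Hessian of $c$ is $-\tfrac32t\,\ell\otimes\ell\ne0$. This contradicts the Lemma.

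### 4.5 Five supercharges imply six

We may now assume that $I$ spans $\mathbb C^2$ over $\mathbb C$. Every real plane in $\mathbb C^2$ is preserved by a unit imaginary quaternion, namely the one which maps the first vector of an orthonormal basis to the second. We choose an $\mathrm{SU}(2)$ gauge in which this quaternion is $J$.

By (4.3), $R_{\beta\gamma}$ agrees on $I$ with an $\mathbb H$-linear map. It therefore commutes with $J$ on $I$, and hence on $\mathbb C^2$. So the right-hand side of (4.6) commutes with $J$.

The space $V_p$ lies in the six-dimensional space $\{\xi_0\in I\}$, so $\dim(V_p\cap JV_p)\ge4$. This intersection contains an element with $\xi_0\ne0$. Otherwise it would equal $\{\xi_0=0\}$; then $V_p$ would be the whole $J$-invariant space $\{\xi_0\in I\}$, a contradiction.

Choose solutions $\xi,\xi'$ with $\xi'(p)=J\xi(p)$ and $\xi_0(p)\ne0$. The section $\xi'_0-J\xi_0$ of $I$ vanishes at $p$. By (4.6), its derivative there is $-(\nabla J)\xi_0$, which must lie in $I$. But $\nabla J$ is orthogonal to $1$ and $J$ in $\mathbb H$, so $(\nabla J)\xi_0$ is orthogonal to $I$. Thus $\nabla J=0$. The matrix $J$ then maps solutions to solutions, and we conclude that $k=6$ and $U=\mathbb C^2$.

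Next we solve (4.8). The restriction of $j$ to $I$ extends to a complex-linear map commuting with $J$, say $A=A_1J+A_0$. Here $A_1\ne0$, because $j\psi$ is never proportional to $\psi\neq0$. Eq. (4.3) gives
$$
R_{\beta\gamma}\mp B_{\beta\gamma}=(\nabla_{0\dot1}W_{\beta\gamma})\,(A_1J\pm A_0).
$$
Hence $mP_0+\ell P_1=\vartheta\,(A_1J-A_0)$, where $\vartheta=-\sigma m+\omega_{0\dot1}\ell\neq0$.

The map $j-A$ annihilates $I$. Applying it to (4.8) and keeping the part which is complex-linear in $\psi$, we find
$$
\vartheta\,(A_1J-A_0)=\theta\,(A_1J+A_0).
$$
Therefore $\vartheta=\theta$ and $A_0=0$. Explicitly,
$$
\sigma=0,\qquad\rho=\bar\rho,\qquad t\ne0,\qquad R_{01}=0,\qquad B_{\beta\gamma}=0,\qquad I=e^{i\varphi}\mathbb R^2 .
$$

In the $\mathrm U(1)$ gauge $I=\mathbb R^2$, eq. (4.6) reads
$$
\nabla\xi_0=\ell\,(t\xi_1+\bar t\bar\xi_1)+\Xi\,J\xi_0+(\cdots)\,\xi_0 . \tag{4.10}
$$
The $\mathrm{SU}(2)$ connection is a real multiple of $J$. The imaginary part of the component of (4.10) along $J\xi_0$ thus shows that $\Xi$ is real, so $Z_{01,11}=0$. The only component of $Z$ left is $Z_{11,11}$. Hence $Z$ is totally symmetric, and $F=D=0$.

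Finally, let $\mathcal V_p\subset\mathcal V$ consist of the solutions for which $\xi_0$ and its first derivatives vanish at $p$. By (4.10) this space has dimension two. By the Lemma, the second derivatives of $\xi_0$ vanish at $p$ as well. Differentiating the defining conditions along a smooth family $p\mapsto\xi^{(p)}\in\mathcal V_p$ now shows that the derivative of the family lies in $\mathcal V_p$. So $\mathcal V_p$ does not depend on $p$.

We conclude that there is a nowhere vanishing solution with $\xi_0\equiv0$ and $\xi_1\in i\bar t\,\mathbb R^2$.

### 4.6 The spacetime admitting six supercharges

An $\mathrm{SO}(2)$ gauge rotation brings this solution to the form $\lambda_\alpha e_1$, with $\lambda\propto o$. We also gauge away the flat $\mathrm U(1)$ connection. The $e_1$-component of (2.1) is then the twistor equation $\nabla_{\alpha\dot\alpha}\lambda_\beta=\varepsilon_{\alpha\beta}\pi_{\dot\alpha}$.

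Since $\rho$ is real, a Weyl transformation makes the one-form $\lambda_\alpha\bar\lambda_{\dot\alpha}$ closed. This gives $\pi_{(\dot\alpha}\bar\lambda_{\dot\beta)}=0$, so $\lambda$ is parallel, as in [20]. A spacetime with a parallel spinor is a pp-wave [21]. We pass to a new dyad with $o=\lambda$, in which
$$
ds^2=2n\ell-2m\bar m,\qquad \ell=du,\quad n=dv+H\,du,\quad m=dz,\quad z=x+iy . \tag{4.11}
$$
Here $H=H(u,x,y)$ is real, $\nabla o=0$ and $\nabla\iota=H_{\bar z}\,du\;o$.

In this dyad $W=w\,oo$ with $w\neq0$, and $\partial_vw=0$ by (4.3). The symmetrized $e_2$-component of (2.1) for $\lambda e_1$ gives $\mathcal A=w\,du\,J$. In particular $w$ is real.

The component $\alpha=1$, $\beta\gamma=01$ of (2.3) now gives $\eta_0=0$ for every solution. Eq. (2.1) reduces to $\xi_0=\zeta(u)$, $\partial_v\xi_1=0$ and
$$
\partial_z\xi_1=-\dot\zeta-wJ\zeta,\qquad \partial_{\bar z}\xi_1=wJ\bar\zeta,\qquad \partial_u\xi_1=H_{\bar z}\zeta+wJ\Delta, \tag{4.12}
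$$
where $\Delta=\bar\xi_1-\xi_1$. The values of $\zeta$ fill $e^{i\varphi(u)}\mathbb R^2$.

For each $u_0$, eq. (4.10) provides a solution with $\zeta(u_0)=0\ne\dot\zeta(u_0)$. On the hypersurface $u=u_0$ it has $\partial_z\Delta=\dot\zeta$ and $\partial_{\bar z}\Delta=-\dot{\bar\zeta}$. Cross-differentiating (4.12) there gives
$$
w_{\bar z}\,\Delta=2w\,\dot{\bar\zeta},\qquad J\,(w_z\Delta+2w\dot\zeta)=-\ddot\zeta . \tag{4.13}
$$
The conjugate of the first equation turns the second into $\ddot\zeta(u_0)=0$. This forces $\dot\varphi(u_0)=0$. A constant $\mathrm U(1)$ transformation, combined with a rotation of $z$, therefore makes every $\zeta$ real.

The component of the first equation in (4.13) along $\dot\zeta$ becomes $i(y-y_0)w_{\bar z}=w$, with $y_0$ real and dependent only on $u$. Thus $w=q(u)/(y-y_0(u))^2$. Shifts of $z$ by a function of $u$, with a compensating shift of $v$, preserve the form (4.11). We use them to set $y_0=0$.

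The first two equations in (4.12) integrate to
$$
\xi_1=\chi(u)-z\dot\zeta+\frac{2iq}{y}J\zeta ,
$$
and the third becomes
$$
\dot\chi-z\ddot\zeta+\frac{2i\dot q}{y}J\zeta+\frac{2iq}{y^2}J\,\mathrm{Im}\chi=\Big(H_{\bar z}+\frac{4iq^2}{y^3}\Big)\zeta . \tag{4.14}
$$
The functions $1,z,y^{-1},y^{-2}$ are linearly independent. Hence $\dot q=0$, and all solutions satisfy
$$
\ddot\zeta=a\,\zeta,\qquad \dot\chi=b\,\zeta,\qquad J\,\mathrm{Im}\chi=c\,\zeta
$$
with the same functions $a,b,c$ of $u$, of which $a$ and $c$ are real. Differentiate the last relation and use a solution with $\zeta=0\neq\dot\zeta$. This gives $c=0$, so $b$ is real too. It follows that
$$
H=\frac{4q^2}{y^2}-a(u)|z|^2+2b(u)x+H_0(u).
$$

Shifts of $x$ and $v$ remove $b$ and $H_0$. To remove $a$, use $u\to u'(u)$ and $z\to(du'/du)^{1/2}z$, together with a shift of $v$ proportional to $|z|^2$ and a rescaling of the metric by $du'/du$. This changes $a$ by a Schwarzian derivative, so $a$ can be set to zero locally. It preserves both $\mathcal A=q\,y^{-2}du\,J$ and the term $4q^2/y^2$.

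A boost sets $|q|=1$, and $\mathrm{diag}(1,-1)\in\mathrm U(2)$ reverses the sign of $q$. We have arrived at (1.1).

Conversely, in $\mathfrak S$ the general solution of (4.12) with real $\zeta$ is, by (4.14),
$$
\xi_0=\zeta=\zeta_0+u\zeta_1,\qquad \xi_1=\chi-z\zeta_1+\frac{2i}{y}J\zeta,\qquad \eta_0=0,\qquad \eta_1=J\zeta_1-\frac{\zeta}{y^2}, \tag{4.15}
$$
with constant $\chi,\zeta_0,\zeta_1\in\mathbb R^2$. The only non-zero component of the $\mathrm U(2)$ curvature is $R_{11}=-w_{\bar z}J$. The dilatino equation (2.2) reduces to $(w_z+w_{\bar z})J\zeta=0$, which holds. So $\mathfrak S$ has six supercharges, and by (4.2) no open part of it has more. This proves Theorem 2.

The constants $\chi$, $\zeta_0$ and $\zeta_1$ follow the pattern of kinematical, dynamical and conformal supercharges familiar from [15].

## 5 Off-shell formulations for Poincaré supergravity

### 5.1 $\mathcal N=1$ supergravity

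In the setting of [3], the compensator $\Psi$ has real super-Weyl weights $(p,q)$. An isometry obeys
$$p\sigma+q\bar\sigma=\xi^B\mathcal D_B\ln\Psi,$$
where $\sigma$ is now the chiral super-Weyl parameter. We assume $p+q\ne0$. This sum equals $1$, $2$ and $2/(3n+1)$ in the old minimal, new minimal and non-minimal theories.

We must consider the variations of the gravitino and of the fermions in the real superfields $\ln|\Psi|$ and $\arg\Psi$. The variation of the lowest fermion of $\ln|\Psi|$ fixes the $S$-supersymmetry parameter. The gravitino variation then gives
$$
\nabla_{\alpha\dot\alpha}\epsilon_\beta=\varepsilon_{\alpha\beta}\bar\eta_{\dot\alpha},\qquad \eta_\alpha=M\epsilon_\alpha+G_{\alpha\dot\alpha}\bar\epsilon^{\dot\alpha},\qquad d\,\mathrm{Re}\,G=0 , \tag{5.1}
$$
where $\nabla$ contains a $\mathrm U(1)$ connection. In the Weyl gauge where the lowest component of $|\Psi|$ is one, this is eq. (2.3) of [11], and $G$ is imaginary. A Weyl transformation adds a real gradient to $G$.

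Suppose that (5.1) has three independent solutions. At each point their values fill a real hyperplane $\mathrm{Re}(\kappa_\gamma\epsilon^\gamma)=0$, which spans $\mathbb C^2$ over $\mathbb C$. The integrability condition $C_{\alpha\beta\gamma\delta}\epsilon^\delta+F_{(\alpha\beta}\epsilon_{\gamma)}=0$ is complex-linear, so $C=F=0$.

We may therefore work locally in flat space with trivial connection. There the first equation in (5.1) makes $\eta$ constant. Differentiating the second gives $E_{\alpha\beta\dot\beta}=0$, where
$$
\begin{aligned}
E_{\alpha\beta\dot\beta}={}&(\partial_{\beta\dot\beta}M)\epsilon_\alpha+MG_{\alpha\dot\beta}\epsilon_\beta-M\varepsilon_{\alpha\beta}\bar G_{\gamma\dot\beta}\epsilon^\gamma\\
&+\big(\partial_{\beta\dot\beta}G_{\alpha\dot\alpha}+G_{\alpha\dot\beta}G_{\beta\dot\alpha}-|M|^2\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}\big)\bar\epsilon^{\dot\alpha}.
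\end{aligned} \tag{5.2}
$$
As a function of $\epsilon$, this vanishes on the hyperplane. Hence
$$E_{\alpha\beta\dot\beta}=e_{\alpha\beta\dot\beta}\,(\kappa_\gamma\epsilon^\gamma+\bar\kappa_{\dot\gamma}\bar\epsilon^{\dot\gamma}).$$
The coefficient of $\epsilon^\gamma$ in (5.2) has no part totally symmetric in $\alpha\beta\gamma$. So $e_{\alpha\beta\dot\beta}=\varepsilon_{\alpha\beta}e_{\dot\beta}$.

Now antisymmetrize the coefficient of $\bar\epsilon^{\dot\alpha}$ in the vector indices $\alpha\dot\alpha$ and $\beta\dot\beta$. The quadratic terms drop out, and $dG$ is a non-zero multiple of $\varepsilon_{\alpha\beta}e_{(\dot\alpha}\bar\kappa_{\dot\beta)}$. A two-form which is both imaginary and self-dual vanishes, so $e=0$. Thus $E=0$ for all $\epsilon$, and (5.1) has four local solutions.

It remains to check the other fermions. After eliminating $\eta$, the variation of the lowest fermion of $\arg\Psi$ has the form $M'\epsilon_\alpha+G'_{\alpha\dot\alpha}\bar\epsilon^{\dot\alpha}$. Its linear part is a scalar matrix, so by section 3 its real rank cannot be one. It has a three-dimensional kernel, and therefore vanishes.

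The remaining fermions are the lowest components of the chiral field strengths built from $\ln|\Psi|$ and $\arg\Psi$. These field strengths are super-Weyl covariant, so the variations are complex-linear in $\epsilon$ and do not contain $\eta$. They vanish on a real hyperplane, and hence identically. This proves Theorem 1.

In particular, the conditions obtained in [2, 3] from four supercharges already follow from three.

### 5.2 $\mathcal N=2$ supergravity: the Schrödinger background

A vector compensator contains a complex scalar $X\ne0$, a closed real two-form $\mathcal F$ and an auxiliary field $Y\in\mathfrak{su}(2)$. In our normalization, the vanishing of the gaugino variation [10, eqs. (2.1), (2.2)] reads
$$
(\nabla_\alpha{}^{\dot\alpha}X)\tilde\xi_{\dot\alpha}+X\eta_\alpha=f_{\alpha\beta}\xi^\beta+Y\xi_\alpha,\qquad
\mathcal F_{\alpha\dot\alpha\,\beta\dot\beta}=(f_{\alpha\beta}-\bar XW_{\alpha\beta})\,\varepsilon_{\dot\alpha\dot\beta}+\text{c.c.} \tag{5.3}
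$$
As a check of the normalization, (2.1) and (5.3) imply
$$2\nabla_{\alpha\dot\alpha}\mathrm{Re}\big(\bar X\det(\xi_0,\xi_1)\big)=(f-\bar XW)_{\alpha\beta}K^\beta{}_{\dot\alpha}+\text{c.c.},$$
so the contraction of $K$ with $\mathcal F$ is exact, as closure requires.

From now on $\mathcal V$ denotes the solutions of (2.1), (2.2) and (5.3). Since (5.3) determines $\eta$, we have $\dim V_p=k>4$ everywhere. By homogeneity, it suffices to prove Theorem 3 on one open set, which we take to be of type (a), (b) or (c).

Consider type (c). The component $\alpha=0$ of (5.3) is
$$
X_z\,j\xi_0-X_v\,j\xi_1=f_{00}\xi_1+(Y-f_{01})\xi_0 .
$$
At each point some solution has $\xi_0=0\ne\xi_1$, so $X_v=f_{00}=0$. For generic $u$ the values $\zeta(u)$ of solutions in $\mathcal V$ fill $\mathbb R^2$, so $f_{01}=0$ and $Y=X_zJ$. In particular $X_z$ is real. Eq. (5.3) now commutes with $J$, and hence all six spinors (4.15) solve it.

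The component $\alpha=1$ is
$$
X_uJ\zeta-X_{\bar z}J\bar\xi_1-X_zJ\xi_1+X\big(J\zeta_1-y^{-2}\zeta\big)=-f_{11}\zeta . \tag{5.4}
$$
The terms in $\chi$, $\zeta_1$ and $J\zeta$ give, in turn, $X_x=0$, $yX_y+X=0$ and $X_u=0$. Thus $X=-2ir/y$ with a real constant $r\ne0$. The remaining term gives $f_{11}=-6ir/y^3$, so $f_{11}-\bar XW_{11}=-8ir/y^3$. We obtain
$$
X=-\frac{2ir}{y},\qquad Y=\frac{r}{y^2}\,J,\qquad \mathcal F=-\frac{16r}{y^3}\,dy\wedge du . \tag{5.5}
$$
The two-form is closed, so this is a vector multiplet preserving all six supercharges. The Weyl-invariant metric is the Schrödinger metric
$$
|X|^2ds^2=8r^2\Big(\frac{4\,du^2}{y^4}+\frac{du\,dv-dx^2-dy^2}{y^2}\Big). \tag{5.6}
$$
The sign of $r$ is the overall sign of the compensator.

### 5.3 $\mathcal N=2$ supergravity: flat $\mathrm{SU}(2)$ connection

For types (a) and (b) we gauge away the $\mathrm{SU}(2)$ connection, and we must show that $k=8$. If $Y$ vanishes on an open set, all equations are $\mathbb H$-linear there, and $k=8$. We therefore assume $Y\neq0$.

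In type (b), eq. (2.3) makes $\eta$ an $\mathbb H$-linear function of $\xi$. By (5.3), $Y$ then agrees on $V_p$ with an $\mathbb H$-linear map. Take a unit quaternion $Q$ anticommuting with $Y$. Since $V_p\cap QV_p\neq0$, there is $\xi\neq0$ with $\xi,Q\xi\in V_p$. Then $YQ\xi=QY\xi$, which is impossible.

In type (a) we work in flat space, where $\eta$ is constant. Differentiate (5.3) and eliminate $\partial\xi$ and $\eta$ using (2.1) and (5.3). This shows that $\partial_aY$ agrees on $V_p$ with a real-linear map commuting with $Y(p)$. Evaluating on $V_p\cap YV_p\neq0$ gives $[\partial_aY,Y]=0$, since non-zero quaternions are invertible. After a constant rotation, $Y=s\,\mathrm{diag}(i,-i)$ with a real function $s\ne0$.

Write $\xi=(\phi,\phi')$. Each component is a twistor, that is, a solution of $\partial_{\alpha\dot\alpha}\phi_\beta=\varepsilon_{\alpha\beta}\pi_{\dot\alpha}$. Define the antilinear operator
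$$(L\phi)_\alpha=X\bar\pi_\alpha-(\partial_\alpha{}^{\dot\alpha}X)\bar\phi_{\dot\alpha},$$
and regard $f$ as the traceless map $\phi_\alpha\mapsto f_{\alpha\beta}\phi^\beta$. Then (5.3) becomes
$$
L\phi'=(is+f)\phi,\qquad L\phi=(is-f)\phi' . \tag{5.7}
$$
The solutions form a complex vector space under $c\cdot(\phi,\phi')=(c\phi,\bar c\phi')$. So it remains to exclude $\dim_{\mathbb C}\mathcal V=3$. Put $\hat\xi=(\phi',\phi)$ and $\Pi\xi=(\phi,0)$. We need three consequences of (5.7).

1. If $\xi$ and $\hat\xi$ are solutions, then $f\phi=f\phi'=0$.
2. If $(\phi,0)$ is a solution, then $L\phi=0$ and $f\phi=-is\phi$. If $(0,\phi')$ is a solution, then $L\phi'=0$ and $f\phi'=is\phi'$. As $f$ is traceless, each kind forms a space of complex dimension at most one.
3. If $f=0$, then $k=8$. Indeed, $\phi\pm\phi'$ then obey the decoupled equations $L\phi=\pm is\phi$, which are interchanged by $\phi\to i\phi$. Each has $k/2\ge3$ solutions and is of the form (5.1) with $G=-d\ln X$. By section 5.1, each has four.

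We now use the fact that the symmetries of the compensator form a subalgebra of $\mathfrak{su}(2,2|2)$. Let $\langle\,,\rangle$ be the Hermitian form of signature $(2,2)$ on twistors, antilinear in its first argument. Regard $\xi$ as a $4\times2$ matrix. Up to a real factor, the square of the supercharge $\xi$ acts on another supercharge $\xi_2$ by
$$\xi_2\mapsto i(\xi\xi^\dagger\xi_2-\xi_2\xi^\dagger\xi).$$
In the rest of this subsection, numerical subscripts label solutions.

The $\mathfrak{su}(2)$ part of this transformation must commute with $Y$, so $\langle\phi',\phi\rangle=0$ on $\mathcal V$. Consequently
$$
\Omega(\xi_1,\xi_2)=\langle\phi_1',\phi_2\rangle,\qquad h(\xi_1,\xi_2)=\langle\phi_1,\phi_2\rangle+\langle\phi_2',\phi_1'\rangle
$$
are a skew form and a Hermitian form on $\mathcal V$. Modulo complex multiples of $\xi$ and $\xi_2$, the image of $\xi_2$ is $i$ times
$$\Omega(\xi,\xi_2)\cdot\hat\xi+\Pi\big(h(\xi,\xi_2)\cdot\xi-h(\xi,\xi)\cdot\xi_2\big).$$
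Polarizing in $\xi$, we obtain, for all $\xi_1,\xi_2,\xi_3\in\mathcal V$,
$$
\Omega(\xi_1,\xi_2)\cdot\hat\xi_3+\Pi\big(h(\xi_3,\xi_2)\cdot\xi_1-h(\xi_3,\xi_1)\cdot\xi_2\big)\in\mathcal V . \tag{5.8}
$$

Suppose first that $\Omega\neq0$, and let $\xi_*$ span its kernel. If $h=0$ or $h(\cdot,\xi_*)\ne0$, then for generic $\xi_3$ the kernel of $h(\xi_3,\cdot)$ contains a pair with $\Omega(\xi_1,\xi_2)\ne0$. By (5.8), $\hat{\mathcal V}=\mathcal V$. Then $f=0$ by item 1, and item 3 gives a contradiction.

Otherwise $h\neq0$ and $h(\cdot,\xi_*)=0$. Taking $\xi_3=\xi_*$ in (5.8) gives $\hat\xi_*\in\mathcal V$, and taking $\xi_1=\xi_*$ gives $\Pi\xi_*\in\mathcal V$. Items 1 and 2 then force $\xi_*=0$, again a contradiction.

Suppose finally that $\Omega=0$. The spaces $T$ and $T'$ of first and second components of solutions are then orthogonal. By item 2, each has dimension at least two. So both have dimension two, and $T'=T^\perp$. The solutions with $\Pi\xi\in\mathcal V$ form a plane, spanned by $(\phi_*,0)$ and $(0,\phi_*')$.

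In (5.8), take $\xi_2$ in this plane and $\xi_1$ outside it. We find $h(\cdot,\xi_2)=0$, so $\phi_*$ and $\phi'_*$ both lie in $T\cap T'$. They are independent, since they belong to different eigenvalues of $f$. Hence $T=T'$, and $L$ vanishes on this space by item 2. The equations (5.7) then decouple on $\mathcal V$, so $\Pi\mathcal V\subset\mathcal V$. This contradicts the fact that the solutions with $\Pi\xi\in\mathcal V$ form only a plane.

We conclude that $k=8$, which completes the proof of Theorem 3.

## 6 Conclusion and outlook

We have lowered the number of supercharges needed in the classifications of [2, 3, 7] from four to three. For $\mathcal N=2$ supergravity with a vector compensator, we have lowered the number needed in [11] from eight to five, at the price of one new background. Neither number can be lowered further. The background $\mathfrak S$ has non-zero $\mathrm{SU}(2)$ curvature, so it is not a quotient of a maximally supersymmetric one.

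A complete $\mathcal N=2$ Poincaré supergravity requires a second compensator, which can only remove supercharges. Theorem 3 therefore determines the Weyl and vector multiplets of every background with more than four supercharges, whichever second compensator is used. We have not classified the ways in which a second compensator can partially break the eight supercharges of a background in [11].

The new background does extend to the vector-tensor formulation of [22]. The field $Y$ is the lowest component of a linear multiplet built from the vector multiplet. This multiplet is invariant under the same six supercharges, and by (5.5) it vanishes nowhere. It can thus serve as the tensor compensator.

Our results are off shell, so they do not answer the on-shell questions of [16, 17]. They do allow $\mathcal N=2$ matter theories coupled to these multiplets to be placed on the spacetime (5.6) with six rigid supercharges. It would be interesting to study such theories, and to find the analogue of Theorem 2 for $\mathcal N=3$ and $\mathcal N=4$ conformal supergravity.
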